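\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\vD}{\mathbf{D}}
\newcommand{\va}{\boldsymbol{\alpha}}
\newcommand{\LM}{\mathcal{L}_{\mathrm{MHR}}}
\newcommand{\LR}{\mathcal{L}_{\mathrm{reg}}}

\title{Minimax Rates for Robust Learning of Optimal Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to universal constants, the fraction of revenue that must be lost when a single-item auction for $n$ bidders is learned from $m$ samples of adversarially perturbed distributions. The result covers regular and monotone hazard rate (MHR) distributions, all $n$ and $m$, all Kolmogorov--Smirnov corruption levels, and all failure probabilities $\delta\le 1/10$. For MHR bidders with a common corruption level $\alpha$, the population loss is $\Theta(n\alpha/\log(n+1))$ when $n\alpha\le1$. For larger $n$ it stays at $\Theta(1/\log(1+1/\alpha))$. One algorithm, which has no parameters, attains the optimal MHR rate in every regime. These bounds sharpen the main theorem of Guo, Jordan and Zampetakis and close the sample complexity gaps in their work. They are new even without corruption. For loss $\eps$, regular bidders need $\Theta((n+\log\frac1\delta)/\eps^3)$ samples. For continuous MHR bidders, the dependence on $\eps$ improves from $\eps^{-2}$ to the optimal $\eps^{-3/2}$.
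\end{abstract}

\section{Introduction}

A seller who knows the value distributions of independent bidders can maximize her revenue with the auction of Myerson \cite{Mye81}. That auction ranks bidders by their virtual values, which depend on the densities of the distributions. In practice the distributions have to be estimated from data. Starting with Cole and Roughgarden \cite{CR14}, a long line of work has asked how many samples this takes.

The data may also be wrong. Guo, Jordan and Zampetakis \cite{GJZ21} studied the case where the samples of bidder $i$ come from a distribution within Kolmogorov--Smirnov distance $\alpha_i$ of the true one, and the values may be unbounded. Write $A=\sum_i\alpha_i$. Given the perturbed distributions exactly, their auction loses a fraction $O(A\log(1/A))$ of the optimal revenue for MHR bidders and $O(\sqrt A)$ for regular bidders. They obtain the same guarantees from $\tilde O(\max_i\alpha_i^{-2})$ samples.

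Three questions remain. The MHR upper and lower bounds differ by logarithmic factors. Neither upper bound says anything once $A\ge1$, which happens in every large market with a fixed corruption level. Finally, the upper and lower bounds on the number of samples differ polynomially. We answer all three by finding the minimax loss.

\subsection{Our results}

Order the bidders so that $1\ge\alpha_1\ge\dots\ge\alpha_n\ge0$. Let $\delta\le1/10$ be the failure probability and put $L=\ln(1/\delta)$. Define
\[
\rho(\va)=\max\Big\{\sum_{i=1}^n\frac{y_i}{\ln(i+1)}:\ 0\le y_i\le\alpha_i,\ \sum_i y_i\le1\Big\},
\qquad
\sigma(n,m)=\frac{(\min\{n,m\}/m)^{2/3}}{\ln(\min\{n,m\}+1)} .
\]
We prove that the smallest achievable fractional losses are
\begin{equation}\label{eq:main}
\boxed{\;\LM\asymp\min\Big\{1,\ \rho(\va)+\sigma(n,m)+\Big(\frac Lm\Big)^{2/3}\Big\},
\qquad
\LR\asymp\min\Big\{1,\ \sqrt A+\Big(\frac{n+L}m\Big)^{1/3}\Big\}.\;}
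\end{equation}
Here $\asymp$ hides only universal constants. This has the following consequences.
\begin{enumerate}
\item In the population model ($m=\infty$), the MHR loss is $\Theta(\rho(\va))$ (Theorems~\ref{thm:mhrpop} and~\ref{thm:mhrpopLB}). Since $\rho(\va)\le A/\ln2$, the logarithm in \cite[Theorem 3.6]{GJZ21} is unnecessary. If every $\alpha_i$ equals $\alpha$, then
\[
\rho(\va)\asymp\frac{n\alpha}{\ln(n+1)}\quad\text{for }n\alpha\le1,
\qquad
\rho(\va)\asymp\frac1{\ln(1+1/\alpha)}\quad\text{for }n\alpha\ge1 .
\]
So a small constant corruption of every bidder causes a small loss, however many bidders there are.
\item The optimal MHR rate is attained without knowing $\va$, $\delta$ or the target accuracy (Algorithm~\ref{alg}).
\item For equal corruption levels with $n\alpha\le1$ and fixed $\delta$, the sampling terms in \eqref{eq:main} meet the corruption terms at $m\asymp n^{-1/2}\alpha^{-3/2}$, for both classes. The earlier requirement was $\tilde O(\alpha^{-2})$. Theorems~\ref{thm:reg}--\ref{thm:LB} settle the two open questions in \cite[Section 4]{GJZ21}.
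\item With $\va=0$, we obtain the sample complexity of Myerson's auction without logarithmic slack (Corollary~\ref{cor}). For MHR bidders and fixed $\eps$ and $\delta$, it is bounded independently of $n$.
\end{enumerate}

\subsection{Related work}

\paragraph{Learning optimal auctions from samples.}
The best multi-bidder bounds that we know of are due to Guo, Huang and Zhang \cite{GHZ19}. For regular bidders they show that $O(n\eps^{-3}\ln\frac n\eps\ln\frac n{\eps\delta})$ samples suffice and that $\Omega(n\eps^{-3})$ are necessary. For MHR bidders their upper bound is $\tilde O(n\eps^{-2})$. Their matching lower bound uses \emph{discrete} MHR distributions, a class that we do not treat. For continuous MHR distributions their lower bound is $\tilde\Omega(n\eps^{-3/2})$, and we show that $3/2$ is the right exponent.

For one bidder, the exponents $3$ and $3/2$ are due to \cite{DRY15,HMR18}. Jin, Tang, Wang and Zhang \cite{JTWZ26} recently removed the logarithms in that case, so \eqref{eq:main} with $n=1$ and $\alpha_1=0$ is known. Our single-bidder analysis uses ideas from these papers: guarded empirical prices, the quadratic decay of MHR revenue around its maximum, and deviation bounds localized at the optimal price.

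\paragraph{Robustness of learning optimal auctions.}
Additive guarantees for bounded values appear in \cite{CD17,BCD20}. The closest work is \cite{GJZ21}, whose model and link functions we adopt. Its lower bounds $\Omega(n\alpha/\ln n)$ and $\Omega(\sqrt{n\alpha})$ are the population lower bounds of \eqref{eq:main} for equal levels with $n\alpha\le1$. Both \cite{GHZ19} and \cite{GJZ21} run Myerson's auction on a pessimistic estimate of the distributions. We instead reduce the auction to single-bidder pricing problems (Lemma~\ref{lem:red}), which is our main new tool. We also use a truncation step in the spirit of \cite{DHP16}, and the idea from \cite{CR14,GHZ19} of building hard instances around a bidder with a known value. The tail phenomenon behind the bounds that are independent of $n$ is the one in the extreme value theorems of \cite{CD11}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:pop} presents the algorithm, the reduction and the population bounds. Section~\ref{sec:fin} treats finite samples, and Section~\ref{sec:conc} concludes. Complete proofs are in the appendix.

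\section{Preliminaries}\label{sec:prelim}

\subsection{Auction models}

One item is sold to $n$ bidders whose values $v_i\ge0$ are drawn from $\vD=D_1\times\dots\times D_n$. Mechanisms may be randomized. They must be dominant strategy incentive compatible (DSIC) and individually rational (IR). We write $\Rev(M,\vD)$ for the expected revenue of $M$ and $\OPT(\vD)$ for its supremum, which we assume is positive. The \emph{loss} of $M$ is $1-\Rev(M,\vD)/\OPT(\vD)$.

Let $Q_i(p)=\Pr[v_i\ge p]$, a left-continuous function. An adversary chooses distributions $\tilde D_i$ on $[0,\infty)$ whose tail functions satisfy $\sup_p|\tilde Q_i(p)-Q_i(p)|\le\alpha_i$. The learner receives $m$ independent samples from $\prod_i\tilde D_i$, with empirical tail functions $\hat Q_i$. In the \emph{population model} we set $m=\infty$ and $\hat Q_i=\tilde Q_i$, and terms with $m$ in the denominator are zero.

The \emph{minimax loss} $\LM$ is the infimum of all $\eps$ for which some learner has loss at most $\eps$ with probability at least $1-\delta$, for all MHR $D_i$ and all choices of the adversary. We define $\LR$ in the same way for regular $D_i$. Throughout, $c$ and $C$ denote positive universal constants that may change from line to line.

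\subsection{MHR and regular distributions}

A distribution is \emph{MHR} if $-\ln Q$ is convex on $[0,\infty)$, and \emph{regular} if $1/Q$ is convex there. The value $+\infty$ is allowed. For distributions with densities these are the usual notions \cite[Lemma 3.4]{GJZ21}. They permit an atom at the top of the support and nowhere else. Every MHR distribution is regular.

The virtual value is $\phi(v)=v-Q(v)/f(v)$, where $f$ is the right derivative of $-Q$. We set $\phi(v)=-\infty$ where $f=0$ below the top of the support, and $\phi(v)=v$ from the top onwards. For regular distributions $\phi$ is nondecreasing. The optimal profit from one bidder when the item costs the seller $t\ge0$ is
\[
\pi(t)=\sup_{p\ge t}\,(p-t)Q(p).
\]
Suppose the distribution is regular and $pQ(p)\to0$, as holds for MHR and for bounded distributions. Let $\underline v$ be the bottom of the support. Integration gives
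\begin{equation}\label{eq:virt}
\E[\phi(v)\one\{v\ge p\}]=\max\{p,\underline v\}\,Q(p),\qquad \pi(t)=\E(\phi(v)-t)^+ .
\end{equation}
For such bidders, Myerson's theorem \cite{Mye81} says that a mechanism with allocation probabilities $a_i$ earns at most $\E\sum_ia_i\phi_i$, and that $\OPT=\E\max\{0,\phi_1,\dots,\phi_n\}$.

We will also use a standard ex ante bound (compare \cite{Ala14}).

\begin{lemma}\label{lem:exante}
For any prices $p_i$, put $Y=\sum_iQ_i(p_i)$. Then $\sum_ip_iQ_i(p_i)\le(1+Y)\OPT(\vD)$. In particular, if $\OPT(\vD)=1/2$ and $q_i=Q_i(1)$, then
\begin{equation}\label{eq:norm}
q_i\le\tfrac12,\qquad\sum_iq_i\le1,\qquad\sum_i\pi_i(1)\le1 .
\end{equation}
\end{lemma}

\section{The Population Model}\label{sec:pop}

\subsection{The guarded pricing auction}

An auction can be described by the price that each bidder would be offered at each opportunity cost \cite{BR89}. A \emph{price rule} is a nondecreasing, left-continuous function $\hat p:[0,\infty)\to[0,\infty)$ with $\hat p(t)\ge t$. It gives a bid $v$ the \emph{score} $\psi(v)=\max\{t\ge0:\hat p(t)\le v\}$, where $\max\emptyset=-\infty$. Thus, for $t\ge0$,
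\[
\psi(v)\ge t\iff v\ge\hat p(t).
\]
Given a price rule for each bidder, the auction $M_s$ sells to the bidder with the highest score, provided that this score is at least $s$. Ties are broken by index, and the winner pays her threshold bid. The allocation is monotone, so $M_s$ is DSIC and IR.

\begin{algorithm}[ht]
\caption{Guarded Pricing Auction}\label{alg}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $\hat Q_1,\dots,\hat Q_n$; in the regular case, also an accuracy $\eps\in(0,1]$.
\STATE For each bidder $i$ and cost $t\ge0$, define the admissible prices $J_i(t)$:
\begin{align*}
\text{MHR:}\quad&J_i(t)=\{t\}\cup\big\{p>t:\ 4\hat Q_i(p)\ge\max\{\hat Q_i(t),\,e^{-p/(p-t)}\}\big\};\\
\text{regular:}\quad&J_i(t)=[t,\max\{t,u\}],\quad\text{where } u=\max\Big\{p\ge0:\sum_k\hat Q_k(p)\ge\eps\Big\}.
\end{align*}
\STATE Let $p_i^\circ(t)$ be the smallest maximizer of $(p-t)\hat Q_i(p)$ over $J_i(t)$.
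\STATE Set $\hat p_i(0)=p^\circ_i(0)$, and $\hat p_i(t)=\lim_{t'\uparrow t}p_i^\circ(t')$ for $t>0$.
\STATE Output $M_0$ for these price rules. In the regular case, first cap all bids at $u$.
\end{algorithmic}
\end{algorithm}

The two MHR constraints are properties of the true optimal price, relaxed by a constant factor. The first excludes prices that are supported only by outliers. The second forces a small markup wherever the observed tail is thin. There the auction behaves like a second-price auction, and this keeps the loss bounded as $n$ grows.

\begin{lemma}\label{lem:rule}
Each $\hat p_i$ is a price rule with $\hat p_i(t)\in J_i(t)$. Moreover, $(\hat p_i(t)-t)\hat Q_i(\hat p_i(t))\ge(p-t)\hat Q_i(p)$ for every $p>t$ that satisfies the MHR constraint strictly. In the regular case the same holds for every $p\in[t,u]$.
\end{lemma}

Fix a slack $\eps>0$. The \emph{shortfall} of bidder $i$ at cost $t$ is
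\[
\Delta_i(t)=\Big[\pi_i(t+\eps)-\big(\hat p_i(t)-t+\eps\big)Q_i(\hat p_i(t))\Big]^+ .
\]
It compares the learned price with the optimal one, after adding $\eps$ to each sale of the former and subtracting $\eps$ from each sale of the latter. The next lemma says that shortfalls control the loss of the whole auction.

\begin{lemma}[Reduction to pricing]\label{lem:red}
Let each $D_i$ be regular with $pQ_i(p)\to0$. Fix price rules and $s\ge0$, and put $\Pi_s=\Rev(M_s,\vD)+s\Pr[M_s\text{ does not sell}]$. There is a number $\bar\Delta$, depending on the rules, such that
\[
\OPT(\vD)-\Pi_s\le53\eps+26\bar\Delta,\qquad
\frac1{13}\sum_i\Delta_i(s)\le\bar\Delta\le\sup_{t\ge s}\sum_i\Delta_i(t).
\]
If the rules are random and independent across bidders, then for every $\gamma>0$,
\[
\E e^{\gamma\bar\Delta}\le\sup_{t\ge s}\prod_i\E e^{\gamma\Delta_i(t)} .
\]
\end{lemma}

In the last bound the supremum is outside the expectation. We therefore need no union bound over costs or bidders.

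\subsection{Analysis for MHR distributions}

\begin{theorem}\label{thm:mhrpop}
If every $D_i$ is MHR, then in the population model Algorithm~\ref{alg} has loss $O(\rho(\va))$.
\end{theorem}

\begin{proof}[Proof sketch]
Let $w_i$ be the optimal markup of bidder $i$ at cost $t$. A corruption of size $\alpha_i$ changes the profit by $O(\alpha_iw_i)$, and the slack absorbs this unless the sale probability is small. An MHR bidder with a small sale probability and a large markup has a heavy upper tail, and few bidders can have one. Quantitatively, the $k$th largest relevant markup is $O(\OPT/\ln(k+1))$. Beyond rank $e^{O(1/\eps)}$, both the true and the learned markups are below the slack, and those bidders contribute only $O(\eps)$ in total. The full proof is in Appendix~\ref{app:mhr}.
\end{proof}

No learner does better, for any vector of corruption levels.

\begin{theorem}\label{thm:mhrpopLB}
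For all $n$, $m\le\infty$ and $\va$, we have $\LM=\Omega(\rho(\va))$.
\end{theorem}

\subsection{Analysis for regular distributions}

For regular bidders, the upper bound $O(\sqrt A)$ is \cite[Theorem 3.8]{GJZ21}. It also follows from Theorem~\ref{thm:reg} below. We show that it is tight for every $\va$.

\begin{theorem}\label{thm:regpopLB}
For all $n$, $m\le\infty$ and $\va$, we have $\LR=\Omega(\min\{1,\sqrt A\})$.
\end{theorem}

Both lower bounds are proved in Appendix~\ref{app:lb}.

\section{Finite Samples}\label{sec:fin}

With finite samples we run Algorithm~\ref{alg} on the empirical tail functions. For one bidder we may write
\begin{equation}\label{eq:coupling}
\hat Q(p)=\tilde Q(p)+\nu(\tilde Q(p)),\qquad \nu(y)=\tfrac1m\#\{l\le m:U_l\le y\}-y,
\end{equation}
where $U_1,U_2,\dots$ are independent and uniform on $(0,1)$. Call a random variable $Z\ge0$ \emph{light} if $\Pr[Z>z]\le8e^{-z}$ for all $z\ge0$. A light variable satisfies
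\begin{equation}\label{eq:light}
\E e^{aZ}\le1+\frac{8a}{1-a}\quad(0\le a<1),\qquad\E[e^{Z/2}\one\{Z\ge z\}]\le e^{-z/4}\,\E e^{3Z/4}\le25e^{-z/4}.
\end{equation}

\begin{lemma}\label{lem:dev}
For every $y_0\in[0,1]$ and $\lambda\in(0,1]$ there is a light variable $Z$, a function of $U_1,\dots,U_m$, such that
\[
|\nu(y)-\nu(y_0)|\le\lambda|y-y_0|+\frac Z{\lambda m}\qquad\text{for all }y\in[0,1].
\]
\end{lemma}

The following two upper bounds are proved in Appendix~\ref{app:ub}.

\begin{theorem}[Finite samples, regular distributions]\label{thm:reg}
Let every $D_i$ be regular, and let $\eps\in(0,1]$ satisfy $\eps\ge3\sqrt A+3((n+L)/m)^{1/3}$. With probability at least $1-\delta$, Algorithm~\ref{alg} has loss $O(\eps)$.
\end{theorem}

\begin{theorem}[Finite samples, MHR distributions]\label{thm:mhr}
Let every $D_i$ be MHR. With probability at least $1-\delta$, Algorithm~\ref{alg} has loss $O\big(\rho(\va)+\sigma(n,m)+(L/m)^{2/3}\big)$.
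\end{theorem}

The sampling terms are necessary even for uncorrupted data.

\begin{theorem}[Sample complexity lower bounds]\label{thm:LB}
For all $n$, $m$, $\va$ and $\delta\le1/10$,
\[
\LM=\Omega\big(\min\{1,\sigma(n,m)+(L/m)^{2/3}\}\big),\qquad
\LR=\Omega\big(\min\{1,((n+L)/m)^{1/3}\}\big).
\]
\end{theorem}

Together with Theorems~\ref{thm:mhrpopLB} and~\ref{thm:regpopLB}, these results give \eqref{eq:main}. Solving \eqref{eq:main} for $m$ gives the following.

\begin{corollary}\label{cor}
Let $\va=0$, $\eps\le c$ and $\delta\le1/10$. The number of samples needed for loss $\eps$ is
\[
\Theta\Big(\frac{n+L}{\eps^3}\Big)\quad\text{for regular bidders},\qquad
\Theta\Big(\frac{n/\ln^{3/2}(n+1)+L}{\eps^{3/2}}\Big)\quad\text{for MHR bidders, if }\eps\le\frac c{\ln(n+1)} .
\]
For MHR bidders and every $n$, $2^{O(1/\eps)}+O(L\eps^{-3/2})$ samples suffice. If $n\ge2^{1/\eps}$, then $2^{\Omega(1/\eps)}$ samples are necessary.
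\end{corollary}

\section{Conclusions}\label{sec:conc}

We have found the minimax loss of robust auction learning for regular and MHR bidders, up to universal constants, over the whole range of parameters. The two classes behave differently in large markets. Corruption accumulates across regular bidders, while its effect on MHR bidders saturates. We have not optimized the constants. As in the formal model of \cite{GJZ21}, our adversary acts before the samples are drawn. We leave open whether the MHR rate is unchanged when the adversary can first inspect all the samples, and whether the regular rate can be attained without knowing $A$.

\appendix

\section{Proofs of Technical Lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:exante}]
Visit the bidders in order, and offer bidder $i$ the price $p_i$ with unconditional probability exactly $1/(1+Y)$. This is possible because, by induction, the item is still unsold at her turn with probability at least $1-Y/(1+Y)=1/(1+Y)$. The revenue is $\sum_ip_iQ_i(p_i)/(1+Y)$, which proves the first claim.

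Now let $\OPT=1/2$. Offering the price $1$ to bidder $i$ alone gives $q_i\le1/2$. Taking all $p_i=1$ gives $Y\le(1+Y)/2$, so $\sum_iq_i\le1$. Hence any prices $p_i\ge1$ have $Y\le1$ and $\sum_ip_iQ_i(p_i)\le1$. This gives $\sum_i\pi_i(1)\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rule}]
We drop the index $i$. For $p>t$, the function $e^{-p/(p-t)}$ is nondecreasing in $p$, nonincreasing in $t$, and tends to $1/e$ as $p\to\infty$. The function $\hat Q$ is nonincreasing, left-continuous, and tends to $0$. So in both cases $J(t)$ is a compact interval with left endpoint $t$, and its right endpoint is nondecreasing in $t$. The objective is upper semicontinuous, so $p^\circ(t)$ exists.

Suppose that $t<t'$ and $p'=p^\circ(t')<p=p^\circ(t)$. Both prices then lie in $J(t)\cap J(t')$, so
\[
(p-t)\hat Q(p)>(p'-t)\hat Q(p'),\qquad(p'-t')\hat Q(p')\ge(p-t')\hat Q(p).
\]
Adding these gives $\hat Q(p)>\hat Q(p')$, a contradiction. Thus $p^\circ$ is nondecreasing and $\hat p$ is a price rule. Since $t\le\hat p(t)\le p^\circ(t)$, we have $\hat p(t)\in J(t)$.

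For $t=0$ the last claim holds by definition. For $t>0$, a price $p$ as in the statement lies in $J(t')$ for all $t'<t$ close to $t$. Compare it with $p^\circ(t')$, let $t'\uparrow t$, and use the left-continuity of $\hat Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dev}]
Let $Z=\lambda m\sup_y(|\nu(y)-\nu(y_0)|-\lambda|y-y_0|)$. Fix one side of $y_0$, and let $K_m(r)$ count the points among $U_1,\dots,U_m$ on that side within distance $r$ of $y_0$. If $Z>z$, then for some side, some sign and some $r$,
\begin{equation}\label{eq:cross}
\pm\lambda(K_m(r)-mr)-\lambda^2mr>z .
\end{equation}
Let $m'$ be an independent Poisson variable with mean $m$. Then $K_{m'}$ is a Poisson process of rate $m$. Since $e^{\pm\lambda}-1\mp\lambda\le\lambda^2$, the process $\exp(\pm\lambda(K_{m'}(r)-mr)-\lambda^2mr)$ is a nonnegative supermartingale starting at $1$. By the maximal inequality, it ever exceeds $e^z$ with probability at most $e^{-z}$.

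We have $K_{m'}\ge K_m$ when $m'\ge m$, and $K_{m'}\le K_m$ when $m'\le m$. Each of these two events is independent of the $U_l$. Each has probability at least $1/2$, because an integer Poisson mean is a median. So \eqref{eq:cross} has probability at most $2e^{-z}$ for each of the four choices of side and sign.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Write $\phi_k=\phi_k(v_k)$ and $\psi_k=\psi_k(v_k)$. For $t\ge0$ define
\[
\ell_k(t)=(\phi_k-t)^+\one\{\psi_k<t\}+(t-\phi_k)^+\one\{\psi_k\ge t\}.
\]

\emph{Step 1: one bidder.} We claim that for every fixed $t\ge0$ and every upward closed set $W$ of values of bidder $k$,
\begin{equation}\label{eq:win}
\E[\ell_k(t)\one_W]\le2\eps\Pr[W]+\Delta_k(t).
\end{equation}
The sets $U=\{\psi_k\ge t\}$ and $V=\{\phi_k>t\}$ are upward closed, so $U$, $V$ and $W$ are nested in some order. Put $\Gamma(S)=\E[(\phi_k-t)\one_S]$. By \eqref{eq:virt}, $\Gamma(U)\ge(\hat p_k(t)-t)\Pr[U]$, and $\Gamma(S)-\eps\Pr[S]\le\pi_k(t+\eps)$ for every $S$. Hence
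\begin{equation}\label{eq:gamma}
\Gamma(S)-\Gamma(U)\le\Delta_k(t)+\eps(\Pr[S]+\Pr[U]).
\end{equation}
Suppose first that $U\subseteq V$. If $W\subseteq U$, the left side of \eqref{eq:win} is zero. Otherwise $U\subseteq W$, the left side equals $\Gamma(V\cap W)-\Gamma(U)$, and \eqref{eq:gamma} proves the claim.

Suppose next that $V\subseteq U$. Then $\E[(t-\phi_k)^+\one_U]=\Gamma(V)-\Gamma(U)\le\Delta_k(t)+2\eps\Pr[U]$. The function $(t-\phi_k)^+$ is nonincreasing, so its mean on $U\cap W$ is at most its mean on $U$. Therefore
\[
\E[\ell_k(t)\one_W]=\E[(t-\phi_k)^+\one_{U\cap W}]\le\frac{\Pr[U\cap W]}{\Pr[U]}\big(\Delta_k(t)+2\eps\Pr[U]\big),
\]
which gives \eqref{eq:win}. (If $\Pr[U]=0$, the left side is zero.)

\emph{Step 2: a pointwise inequality.} Treat the seller as bidder $0$, with $\phi_0=\psi_0=s$, who loses all ties. Then $\ell_0\equiv0$. Let $i$ maximize $\phi_k$ and let $j$ maximize $\psi_k$ over $\{0,\dots,n\}$, so that $j$ wins in $M_s$. Put $b=\max\{\phi_j,s\}$ and $\mu=(b+\psi_j)/2$. We claim that
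\begin{equation}\label{eq:point}
\phi_i-\phi_j\le\eps+\ell_j(s)+\ell_i(\psi_j+\eps)+2\ell_i(\mu)+\ell_j(\phi_i)+2\ell_j(\max\{\psi_i,s\}).
\end{equation}
Since $\psi_j\ge s$, we have $b-\phi_j=\ell_j(s)$, and it remains to bound $\phi_i-b$. If $\psi_j\ge\phi_i$, then $\phi_i-b\le\ell_j(\phi_i)$ and we are done. Otherwise $\phi_i-\psi_j\le\eps+\ell_i(\psi_j+\eps)$, because $\psi_i\le\psi_j$. This leaves $\psi_j-b$, which we may assume is positive. There are two cases.
\begin{itemize}
\item If $\psi_i<\mu$, then $\ell_i(\mu)=\phi_i-\mu\ge(\psi_j-b)/2$.
\item If $\psi_i\ge\mu$, then $\psi_i\ge s$ and $\ell_j(\psi_i)\ge\mu-b=(\psi_j-b)/2$.
\end{itemize}
This proves \eqref{eq:point}.

\emph{Step 3: decoupling.} Let $B$ be a uniformly random subset of $\{0,\dots,n\}$. Let $i_B$ and $j_B$ maximize $\phi_k$ and $\psi_k$ within $B$, with the same tie-breaking. Define
\[
T_1=\psi_{j_B}+\eps,\qquad T_2=\tfrac12\big(\max\{\phi_{j_B},s\}+\psi_{j_B}\big),\qquad T_3=\phi_{i_B},\qquad T_4=\psi_{i_B}.
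\]
Replace each of these by $s$ if it is less than $s$ or if $B$ is empty. They depend only on the values and rules of the bidders in $B$.

Suppose $i\ne j$. With probability $1/4$ we have $j\in B$ and $i\notin B$, and then $j_B=j$. With probability $1/4$ we have $i\in B$ and $j\notin B$, and then $i_B=i$. So \eqref{eq:point} gives
\[
\phi_i-\phi_j\le\eps+\ell_j(s)+4\,\E_B\sum_{k\notin B}\Big[\one\{k=i\}\big(\ell_k(T_1)+2\ell_k(T_2)\big)+\one\{k=j\}\big(\ell_k(T_3)+2\ell_k(T_4)\big)\Big].
\]
This also holds trivially when $i=j$.

Condition on $B$ and on $v_{-k}$, where $k\notin B$. The thresholds are then fixed, and the events $\{k=i\}$ and $\{k=j\}$ are upward closed in $v_k$. We apply \eqref{eq:win} to every term, including $\ell_j(s)=\sum_k\one\{k=j\}\ell_k(s)$. The winning probabilities sum to at most one, so
\[
\E[\phi_i-\phi_j]\le51\eps+\sum_k\Delta_k(s)+X,
\]
where, with $\Delta_0=0$,
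\[
X=\E_{B,v}\sum_{k\notin B}\big[4\Delta_k(T_1)+8\Delta_k(T_2)+4\Delta_k(T_3)+8\Delta_k(T_4)\big].
\]

\emph{Step 4: payments.} Given $v_{-k}$, bidder $k$ faces a threshold $P_k\ge\hat p_k(s)$. By \eqref{eq:virt},
\[
\Pi_s=\E\phi_j-\sum_{k\ge1}\E\big[(\underline v_k-P_k)^+\one\{j=k\}\big].
\]
If $\hat p_k(s)<\underline v_k$, then $Q_k(\hat p_k(s))=1$ and $\pi_k(s+\eps)\ge\underline v_k-s-\eps$. So in all cases $(\underline v_k-P_k)^+\le\Delta_k(s)+2\eps$. Since $\E\phi_i\ge\OPT$, the first assertion holds with
\[
\bar\Delta=\frac1{26}\Big(2\sum_k\Delta_k(s)+X\Big).
\]

This number is at least $\frac1{13}\sum_k\Delta_k(s)$. It is also an average, over randomness independent of the rules, of sums $\sum_{k\notin B}\Delta_k(T)$, where $T\ge s$ depends only on the rules in $B$. (For the first term take $B=\emptyset$ and $T=s$.) The upper bound on $\bar\Delta$ follows. For the exponential bound, apply Jensen's inequality to the average and condition on the rules in $B$. Then $T$ is fixed, the remaining rules are independent, and the factors omitted from the product are at least $1$.
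\end{proof}

\section{Proofs of the Upper Bounds}\label{app:ub}

Algorithm~\ref{alg} commutes with rescaling of the values. We may therefore assume $\OPT(\vD)=1/2$, so that \eqref{eq:norm} holds. The loss never exceeds $1$, so we may also assume that $\eps$ is below a small universal constant.

\subsection{MHR distributions: proof of Theorems~\ref{thm:mhrpop} and~\ref{thm:mhr}}\label{app:mhr}

We begin with one bidder and drop her index. If $\pi(t)=0$, then $\Delta(t)=0$. Otherwise let $p^*=t+w$ attain $\pi(t)$, and put $x=Q(p^*)$ and $q=Q(1)$.

\begin{lemma}\label{lem:single}
There is a universal constant $C_1$ such that the following hold.
\begin{enumerate}
\item[(a)] We have $Q(t)\le ex$ and $\Delta(t)\le\pi(t+\eps)\le wxe^{-\eps/w}$. Also $w\le2$ and $w\le1/\ln(1/\max\{x,q\})$.
\item[(b)] For every $\omega\ge\max\{w,\eps\}$ there is a light variable $Z$ with
\[
\Delta(t)\le\Big[C_1\omega\alpha+\frac{C_1\omega^{3/2}Z}{m\sqrt\eps}-\frac{\eps x}4\Big]^+ .
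\]
\item[(c)] If $t\le1$, $w\le\eps$ and $\hat Q(t)\le\frac14e^{-2/\eps}$, then $\Delta(t)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $H=-\ln Q$. The price $p^*$ minimizes $H(p)-\ln(p-t)$, so $1/w$ is a subgradient of the convex function $H$ at $p^*$. That is,
\begin{equation}\label{eq:tangent}
Q(p)\le xe^{(p^*-p)/w}\qquad\text{for all }p\ge0 .
\end{equation}
Taking $p=t$ gives $Q(t)\le ex$. Multiplying by $p-t-\eps$ and maximizing gives the bound on $\pi(t+\eps)$. Taking $p=0$ gives $x\ge e^{-p^*/w}$, and so, by convexity, $H(p)\le p/w$ on $[0,p^*]$. At $p=\min\{p^*,1\}$ this yields $\ln(1/\max\{x,q\})\le1/w$. Finally, either $w\le p^*\le1$, or $\max\{x,q\}=q\le1/2$. In both cases $w\le2$.

(b) Take $\lambda\le1/100$, apply Lemma~\ref{lem:dev} with $y_0=x$, and put $\beta=2\alpha+Z/(\lambda m)$. Write $\xi=\hat Q-Q$. By \eqref{eq:coupling} and $\nu(0)=0$,
\begin{equation}\label{eq:local}
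|\xi(p)-\nu(x)|\le\lambda|Q(p)-x|+\beta\quad\text{for all }p,\qquad|\nu(x)|\le\lambda x+\beta .
\end{equation}
Let $\hat p=\hat p(t)$ and $r=wx-(\hat p-t)Q(\hat p)$. We claim that
\begin{equation}\label{eq:r}
r\le C_0w(\lambda^2x+\beta)
\end{equation}
for a universal constant $C_0\ge2500$. If $\beta>x/100$, this follows from $r\le wx$. So assume $\beta\le x/100$.

For $p\ge t$ we have $|Q(p)-x|\le2x$, so \eqref{eq:local} gives $|\xi(p)|\le x/20$. Hence $4\hat Q(p^*)\ge3.8x$, while $\hat Q(t)<2.8x$ and $e^{-p^*/w}\le x$. Thus $p^*$ satisfies the MHR constraint strictly. Also $\hat Q(\hat p)\ge\hat Q(t)/4\ge0.95x/4$, so $Q(\hat p)\ge0.18x>e^{-2}x$.

Put $z=(\hat p-t)/w$ and $y=Q(\hat p)/x$. By \eqref{eq:tangent}, $y\le e^{1-z}$. So $z\in[0,3]$ and $y\in[e^{-2},e]$, and $\theta=\max\{|z-1|,|y-1|\}$ is at most $2$. Moreover,
\[
\frac r{wx}=1-zy\ge\max\{1-ze^{1-z},\ 1-y+y\ln y\}\ge c\,\theta^2 .
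\]
The last step holds because, on these compact ranges, each function is positive except at $1$ and has a positive second derivative there.

Lemma~\ref{lem:rule} gives $z\hat Q(\hat p)\ge\hat Q(p^*)$. Combining this with \eqref{eq:local},
\begin{align*}
\frac rw\le z\xi(\hat p)-\xi(p^*)
&=(z-1)\nu(x)+z\big(\xi(\hat p)-\nu(x)\big)-\big(\xi(p^*)-\nu(x)\big)\\
&\le4\lambda\theta x+6\beta
\le\frac c2\theta^2x+\frac8c\lambda^2x+6\beta
\le\frac r{2w}+\frac8c\lambda^2x+6\beta .
\end{align*}
This proves \eqref{eq:r}.

By (a), $\Delta(t)\le[r-wx(1-e^{-\eps/w})]^+$. Also $1-e^{-\eps/w}\ge\eps/(2\omega)$. Choose $\lambda^2=\eps/(4C_0\omega)$, so that $\lambda\le1/100$. Then
\[
\Delta(t)\le w\Big[C_0\beta-\frac{\eps x}{4\omega}\Big]^+\le\Big[C_0\omega\beta-\frac{\eps x}4\Big]^+,
\]
which is (b).

(c) If $\hat p>t+\eps$, then $\hat p/(\hat p-t)<1+1/\eps\le2/\eps$. The MHR constraint would then give $4\hat Q(t)\ge4\hat Q(\hat p)>e^{-2/\eps}$, contrary to the assumption. So $\hat p\le t+\eps$. Since $t+\eps\ge p^*$, the slope of $H$ is at least $1/w$ beyond $t+\eps$. Hence $\pi(t+\eps)\le wQ(t+\eps)\le\eps Q(\hat p)$, and $\Delta(t)=0$.
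\end{proof}

We now prove the two theorems together. Take any $\eps>0$ with $\eps\ge14(\rho(\va)+\sigma(n,m)+(L/m)^{2/3})$. We show that the loss is $O(\eps)$ with probability at least $1-\delta$.

\paragraph{Step 1: the effective number of bidders.}
Let $N=\min\{n,\lceil e^{12/\eps}\rceil\}$, so that $\ln(N+1)\le13/\eps$. If $\sum_{k\le N}\alpha_k>1$, then $\rho(\va)\ge1/\ln(N+1)\ge\eps/13$, which is false. If $m<N$, then $\sigma(n,m)=1/\ln(m+1)\ge\eps/13$, which is also false. So $\sum_{k\le N}\alpha_k\le1$ and $N\le\min\{n,m\}$. The definitions of $\rho$ and $\sigma$ now give
\begin{equation}\label{eq:hyp}
\sum_{k\le N}\frac{\alpha_k}{\ln(k+1)}\le\eps,\qquad
m\eps^{3/2}\ge\frac{cN}{\ln^{3/2}(N+1)}\ge c\sqrt N,\qquad m\eps^{3/2}\ge L .
\end{equation}
As the $\alpha_k$ are nonincreasing, the first bound implies $\alpha_k\le\eps\ln(k+1)/k\le\eps k^{-1/2}$ for $k\le N$.

List the bidders in decreasing order of $q_i$. Define the \emph{rank} of bidder $i$ as the minimum of $i$ and her position in this list. At most two bidders have any given rank. Put $\kappa=\min\{k,N\}$. By \eqref{eq:norm}, a bidder $i$ of rank $k$ satisfies
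\[
q_i\le1/k,\qquad\alpha_i\le\alpha_k\le\eps\kappa^{-1/2}.
\]

\paragraph{Step 2: the shortfall at a fixed cost.}
Fix $t\ge0$ and a bidder $i$ of rank $k$ with $\pi_i(t)>0$. Let $\kappa_0=(16C_1)^4$, where we take $C_1\ge1$. If $k>N$, then $N\ge e^{12/\eps}>\kappa_0$. So the following cases are exhaustive. Which case applies does not depend on the samples, and in each case $Z$ denotes a light variable.

\emph{Case 1: $k\le N$, and either $k\le\kappa_0$ or $x\le k^{-1/4}$.} Lemma~\ref{lem:single}(a) gives $w\le C/\ln(k+1)$. Also $\eps\le13/\ln(k+1)$. Part (b) with $\omega=C/\ln(k+1)$ yields
\[
\Delta_i(t)\le\frac{C\alpha_k}{\ln(k+1)}+\frac{CZ}{m\sqrt\eps\,\ln^{3/2}(k+1)} .
\]

\emph{Case 2: $\kappa>\kappa_0$ and $x>\kappa^{-1/4}$.} Use part (b) with $\omega=2$. Here $2C_1\alpha_i\le2C_1\eps x\kappa^{-1/4}\le\eps x/8$. So $\Delta_i(t)>0$ requires $Z\ge cm\eps^{3/2}x$, which is at least $c\kappa^{1/4}$ by \eqref{eq:hyp}. Thus
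\begin{equation}\label{eq:rare}
\Delta_i(t)\le\frac{CZ}{m\sqrt\eps}\,\one\{Z\ge c\kappa^{1/4}\}.
\end{equation}

\emph{Case 3: $k>N$ and $x\le N^{-1/4}$.} Part (a) gives $w\le4/\ln N\le\eps$. If $t\ge1$, then $\Delta_i(t)\le wx\le\eps q_i$.

If $t<1$, note that $\tilde Q_i(t)\le ex+\alpha_i\le4N^{-1/4}$. Lemma~\ref{lem:dev} with $y_0=0$ and $\lambda=1$ gives $\hat Q_i(t)\le8N^{-1/4}+Z/m$. On the other hand, $\frac14e^{-2/\eps}\ge\frac14e^{1/\eps}N^{-1/4}\ge9N^{-1/4}$. By part (c), $\Delta_i(t)>0$ therefore requires $Z\ge mN^{-1/4}\ge cN^{1/4}$. In that event $\Delta_i(t)\le wx\le N^{-1/4}\le Z/m$. So \eqref{eq:rare} holds again.

\paragraph{Step 3: summing over bidders.}
Let $s$ be the smallest $t\ge0$ with $\sum_i\pi_i(t+\eps)\le1/\eps$. It exists because the $\pi_i$ are continuous and nonincreasing, and $s<1$ by \eqref{eq:norm}. We apply Lemma~\ref{lem:red} with this $s$.

If $m=\infty$, Step 2 and \eqref{eq:hyp} give $\sum_i\Delta_i(t)\le C\eps$ for every $t$. Hence $\bar\Delta\le C\eps$.

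For finite $m$, let $\gamma=c_1m\sqrt\eps$. Choose the constant $c_1$ so small that $\gamma$ times each coefficient of $Z$ in Step 2 is at most $1/2$. For a bidder of rank $k\le N$, Cases 1 and 2 and \eqref{eq:light} give
\[
\ln\E e^{\gamma\Delta_i(t)}\le\frac{C\gamma\alpha_k}{\ln(k+1)}+\frac C{\ln^{3/2}(k+1)} .
\]
For a bidder of rank $k>N$, either $\Delta_i(t)\le\eps q_i$, or \eqref{eq:rare} holds with $\kappa=N$. In the second case we use $e^a-1\le ae^a$ and $\Delta_i(t)\le\pi_i(t+\eps)$ to get
\[
\E e^{\gamma\Delta_i(t)}-1\le\gamma\pi_i(t+\eps)\,\E\big[e^{Z/2}\one\{Z\ge cN^{1/4}\}\big]\le C\gamma\eps^2\pi_i(t+\eps).
\]
The last step uses \eqref{eq:light} and $N\ge e^{12/\eps}$. Summing over bidders and using \eqref{eq:norm} and \eqref{eq:hyp}, we find that for all $t\ge s$,
\[
\sum_i\ln\E e^{\gamma\Delta_i(t)}\le C\gamma\eps+\frac{CN}{\ln^{3/2}(N+1)}\le C\gamma\eps .
\]
Lemma~\ref{lem:red} gives $\E e^{\gamma\bar\Delta}\le e^{C\gamma\eps}$. Since $\gamma\eps\ge c_1L$, Markov's inequality shows that $\bar\Delta\le(C+1/c_1)\eps$ with probability at least $1-\delta$. On this event,
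\[
\OPT-\Pi_s\le C\eps,\qquad\sum_i\Delta_i(s)\le C\eps .
\]

\paragraph{Step 4: from $M_s$ to $M_0$.}
If $s=0$ we are done. Otherwise $\sum_i\pi_i(s+\eps)=1/\eps$. Put $y_i=Q_i(\hat p_i(s))$ and $Y=\sum_iy_i$. By the definition of $\Delta_i$ and Lemma~\ref{lem:exante},
\[
\frac1\eps-C\eps\le\sum_i(\hat p_i(s)+\eps)y_i\le\frac{1+Y}2+\eps Y\le1+Y .
\]
So $Y\ge1/\eps-2$. When at least two scores are $s$ or more, $M_s$ and $M_0$ have the same winner and the same payment. When only bidder $i$ has such a score, she pays $\hat p_i(s)$ in $M_s$. Payments in $M_0$ are nonnegative. Therefore
\[
\Pi_s-\Rev(M_0,\vD)\le se^{-Y}+e^{1-Y}\sum_i\hat p_i(s)y_i\le e^{-Y}+\tfrac12(1+Y)e^{1-Y}\le\eps .
\]
The loss of $M_0$ is thus $O(\eps)$. \qed

\subsection{Regular distributions: proof of Theorem~\ref{thm:reg}}

\paragraph{Step 1: the cap.}
Apply Lemma~\ref{lem:dev} to each bidder with $y_0=0$ and $\lambda=\eps$. This gives independent light variables $Z_i$ such that
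\begin{equation}\label{eq:env}
|\hat Q_i(p)-Q_i(p)|\le\eps Q_i(p)+\beta_i\quad\text{for all }p,\qquad\text{where }\beta_i=2\alpha_i+\frac{Z_i}{\eps m}.
\end{equation}
Since $\E e^{Z_i/2}\le9$, with probability at least $1-\delta$ we have $\sum_iZ_i\le5n+2L$. In that event $\sum_i\beta_i\le\eps^2$. The rest of the proof is deterministic.

Let $s_i=\Pr[v_i>u]$ and $S=\sum_is_i$. The definition of $u$ and \eqref{eq:env} give
\[
\sum_iQ_i(u)\ge\frac{\eps-\eps^2}{1+\eps}\ge\frac\eps2,\qquad S\le\frac{\eps+\eps^2}{1-\eps}\le2\eps .
\]
Lemma~\ref{lem:exante}, with all prices equal to $u$, yields $u\le2/\eps$. Also $u>0$, because some bidder has a positive value almost surely and $S<1$. Let $\bar\vD$ be the law of the capped values $\min\{v_i,u\}$. Its marginals are regular and bounded.

\paragraph{Step 2: capping loses little.}
We show that $\OPT(\bar\vD)\ge(1-S)^2\OPT(\vD)$. The function $1/Q_i$ is convex and equals $1$ at $0$, so $(1/Q_i(p)-1)/p$ is nondecreasing. Hence
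\begin{equation}\label{eq:high}
pQ_i(p)\le\frac{us_i}{1-s_i}\qquad\text{for }p>u .
\end{equation}
Take any mechanism $M$. We may assume that it uses the largest payments compatible with its allocation rule. Then, given $v_{-i}$, bidder $i$ faces a random posted price, possibly infinite. Let $G_i$ be the event that all bidders other than $i$ have values at most $u$. Fixing $v_l$ turns $M$ into a mechanism for the other bidders. So their expected payments on the event $\{v_l>u\}$ total at most $s_l\OPT(\vD)$. Consequently, the expected payments made by the bidders $i$ on their events $G_i$ total at least $\Rev(M,\vD)-S\cdot\OPT(\vD)$.

Define a mechanism $M'$ as follows. If all values are at most $u$, allocate as $M$ does. If exactly one value exceeds $u$, that bidder wins. Otherwise nobody wins. This rule is monotone, and we charge threshold payments. On $G_i$, it replaces each price above $u$ by a sale at price $u$ whenever $v_i>u$. By \eqref{eq:high},
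\[
\Rev(M',\vD)\ge(1-S)\big(\Rev(M,\vD)-S\cdot\OPT(\vD)\big).
\]
A bidder with $s_i>0$ has no atom at $u$, so almost surely $M'$ depends only on the capped values. Thus $\Rev(M',\vD)\le\OPT(\bar\vD)$. Taking the supremum over $M$ proves the claim.

\paragraph{Step 3: the shortfalls.}
Consider the shortfalls for $\bar\vD$ with slack $2\eps$. They vanish for $t\ge u$. For $t\le p\le u$, write $\hat p=\hat p_i(t)$. Lemma~\ref{lem:rule} and \eqref{eq:env} give
\[
(1+\eps)(\hat p-t)Q_i(\hat p)+u\beta_i\ge(1-\eps)(p-t)Q_i(p)-u\beta_i .
\]
It follows that
\[
(p-t-2\eps)Q_i(p)-(\hat p-t)Q_i(\hat p)\le2\eps(p-1)Q_i(p)+2u\beta_i\le2\eps\pi_i(1)+2u\beta_i .
\]
By \eqref{eq:norm}, $\sum_i\Delta_i(t)\le2\eps+2u\eps^2\le6\eps$ for every $t$. Lemma~\ref{lem:red} with $s=0$ gives $\Rev(M_0,\bar\vD)\ge\OPT(\bar\vD)-C\eps$. The left side is the revenue of the capped auction on $\vD$, so Step 2 completes the proof. \qed

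\section{Proofs of the Lower Bounds}\label{app:lb}

\subsection{A pair of distributions}

For $z_0,h>0$ and $\theta\in(0,1]$, define the convex functions
\[
g^0(z)=z+2\theta(z-z_0-h)^+,\qquad g^1(z)=z+\theta(z-z_0)^+\qquad(0\le z\le z_0+2h),
\]
and set both to $+\infty$ for larger $z$. They agree outside $(z_0,z_0+2h)$, and $0\le g^1-g^0\le\theta h$ inside.

Fix a cost $t\in\{0,1\}$ and a weight $x$, with $x=1$ if $t=0$ and $0<x\le1$ if $t=1$. For $b\in\{0,1\}$, define $D^b$ as follows.
\begin{itemize}
\item \emph{MHR pair.} If $t=0$, let $w=1$. If $t=1$, require $x\le1/2$ and let $w=1/\ln(1/x)$. In both cases $x=e^{-t/w}$. Put
\[
z=v/w,\qquad Q^b(v)=e^{-g^b(z)},\qquad z_0=t/w+1-3\theta/8,\qquad h=\theta/4,\qquad d=w\theta/8 .
\]
\item \emph{Regular pair.} Put
\[
z=v-t+1,\qquad Q^b(v)=\min\{1,x/g^b(z)\},\qquad z_0=h=4/\theta,\qquad d=1 .
\]
\end{itemize}
These distributions are bounded, and they are MHR and regular respectively. Call a value \emph{low} if $z<z_0$ and \emph{critical} if $z_0<z<z_0+h$. Let $\mu$ be the measure on critical values whose density is the minimum of the two densities.

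\begin{lemma}\label{lem:pair}
Both pairs have the following properties.
\begin{enumerate}
\item[(a)] At critical values, $\phi^0\le t-d$ and $\phi^1\ge t+d$. At low values the two laws agree and $\phi^b\le t$.
\item[(b)] A value is low with probability at least $1-3x/5$, and $\pi^b(t)\le x$.
\item[(c)] $\sup_v|Q^0(v)-Q^1(v)|\le x\theta^2$, $\ \mathrm{KL}(D^0\|D^1)\le Cx\theta^3$, and $\mu$ has mass at least $cx\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the MHR pair, at critical values $\phi^0=w(z-1)\le t-w\theta/8$, and
\[
\phi^1=w\Big(z-\frac1{1+\theta}\Big)\ge t+w\Big(\frac\theta{1+\theta}-\frac{3\theta}8\Big)\ge t+\frac{w\theta}8 .
\]
For the regular pair, $\phi^0=t-1$ and $\phi^1=t-1+\theta z_0/(1+\theta)\ge t+1$. At low values in the support, the formula for $\phi^0$ applies to both laws.

(b) The probability of a value that is not low is $e^{-z_0}\le xe^{-5/8}$ for the MHR pair and $x\theta/4$ for the regular pair. Since $g^b(z)\ge z$, the profit $\pi^b(t)$ is at most $wx/e\le x$ and $x$ respectively.

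(c) The tail functions differ by at most $e^{-z_0}\theta h$ and $x\theta h/z_0^2$ respectively, and both quantities are at most $x\theta^2$. The two laws agree outside $(z_0,z_0+2h)$, including the atom at the top. Inside, their densities in $z$ are $(g^b)'e^{-g^b}\asymp x$ for the MHR pair and $x(g^b)'/(g^b)^2\asymp x\theta^2$ for the regular pair. In both cases the density is thus of order $x\theta/h$, so $\mu$ has mass of order $x\theta$. The two densities also have ratio $e^{O(\theta)}$. Hence $\mathrm{KL}\le\chi^2\le Cx\theta^3$.
\end{proof}

Write $\Lambda$ for $d$ times the mass of $\mu$. By the lemma,
\begin{equation}\label{eq:Lambda}
\Lambda\ge cwx\theta^2\quad\text{for the MHR pair},\qquad\Lambda\ge cx\theta\quad\text{for the regular pair}.
\end{equation}

\subsection{From auctions to testing}

We use two kinds of instance. In a \emph{single} instance, $t=0$ and bidder $1$ is the only active bidder. In an \emph{anchored} instance, $t=1$, bidder $n$ has the fixed value $1$, and some of the other bidders are active. Active bidder $k$ has law $D_k^{b_k}$, with parameters $x_k$ and $\theta_k$, where $\sum_kx_k\le1$. All remaining bidders have value $0$. By Lemma~\ref{lem:pair}(b), $\OPT\le t+\sum_k\pi_k(t)\le2$.

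Consider a mechanism with allocation probabilities $a_k$. Let $F_k$ be the event that $v_k$ is critical and all other active values are low. These events are disjoint. On $F_k$, the best alternative to serving bidder $k$ has virtual value exactly $t$. So on $F_k$,
\[
\max\{0,\phi_1,\dots,\phi_n\}-\sum_la_l\phi_l\ge d_k|a_k-b_k| .
\]
The left side is nonnegative everywhere.

Let $\hat b_k\in[0,1]$ be the mean of $a_k$ when $v_k$ is drawn from the normalized measure $\mu_k$ and the other active values are conditioned to be low. It depends on the mechanism but not on $b$. The other active values are all low with probability at least $2/5$. Myerson's theorem and $\OPT\le2$ therefore give
\begin{equation}\label{eq:test}
\text{loss}\ge\frac15\sum_k\Lambda_k|\hat b_k-b_k| .
\end{equation}

Suppose that flipping any one bit changes the law of the learner's input by at most $1/2$ in total variation. For uniformly random $b$ we then have $\E|\hat b_k-b_k|\ge1/4$ for every $k$; this is Assouad's argument \cite{Tsy09}. The ratio $\sum_k\Lambda_k|\hat b_k-b_k|/\sum_k\Lambda_k$ lies in $[0,1]$ and has mean at least $1/4$. So it is at least $1/8$ with probability at least $1/7>\delta$. The same is then true for some fixed $b$, and hence
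\begin{equation}\label{eq:assouad}
\text{the minimax loss is at least }\frac1{40}\sum_k\Lambda_k .
\end{equation}

\subsection{Corruption: proof of Theorems~\ref{thm:mhrpopLB} and~\ref{thm:regpopLB}}

If $x_k\theta_k^2\le\alpha_k$ for every active $k$, the adversary can present $D_k^0$ whatever $b_k$ is. The learner's input then does not depend on $b$, and \eqref{eq:assouad} applies. We may assume $\alpha_1>0$. For $n=1$, use the single instance with $\theta^2=\alpha_1$. By \eqref{eq:Lambda}, this gives $\Omega(\alpha_1)$ for the MHR pair and $\Omega(\sqrt{\alpha_1})$ for the regular pair, as required. For $n\ge2$ we use anchored instances.

\emph{MHR.} Let $y$ be the greedy maximizer in the definition of $\rho(\va)$, so that $y_1\ge\dots\ge y_n$. Activate each $k<n$ with $y_k>0$, taking
\[
x_k=\tfrac14\big(y_k+(k+1)^{-2}\big),\qquad\theta_k^2=\frac{y_k}{4x_k}.
\]
Then $\sum_kx_k\le1/2$, $\theta_k\le1$, $x_k\theta_k^2\le\alpha_k$ and $w_k\ge1/(4\ln(k+1))$. By \eqref{eq:Lambda},
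\[
\sum_k\Lambda_k\ge c\sum_{k<n}\frac{y_k}{\ln(k+1)}\ge\frac c2\,\rho(\va).
\]
The last step holds because the omitted term $k=n$ is at most the term $k=1$.

\emph{Regular.} Let $A'=\sum_{k<n}\alpha_k$, so that $A'\ge A/2$. Activate each $k<n$ with $\alpha_k>0$, taking $x_k=\alpha_k/A'$ and $\theta_k^2=\min\{1,A'\}$. Then $x_k\theta_k^2\le\alpha_k$ and $\sum_k\Lambda_k\ge c\min\{1,\sqrt A\}$. \qed

\subsection{Sampling: proof of Theorem~\ref{thm:LB}}

Here the adversary does nothing. We use Pinsker's inequality, $\mathrm{TV}\le\sqrt{\mathrm{KL}/2}$. We also use the Bretagnolle--Huber inequality, which says that the two error probabilities of any test sum to at least $\frac12e^{-\mathrm{KL}}$. Both are in \cite[Chapter 2]{Tsy09}.

\emph{Dependence on $\delta$.} Take the single instance with $\theta^3=c\min\{1,L/m\}$. Choose $c$ so that the divergence between the two laws of the sample is at most $L/4$. For some $b_1$, we then have $|\hat b_1-b_1|\ge1/2$ with probability at least $\frac14\delta^{1/4}$, which exceeds $\delta$ when $\delta\le1/10$. By \eqref{eq:test} and \eqref{eq:Lambda},
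\[
\LM\ge c\min\{1,L/m\}^{2/3},\qquad\LR\ge c\min\{1,L/m\}^{1/3}.
\]
Since $L\ge1$, this proves the theorem for $n=1$.

\emph{Dependence on $n$.} For $n\ge2$, let $K=\min\{n-1,m\}$, so that $K\asymp\min\{n,m\}$. Take an anchored instance with $K$ active bidders, each with $x=1/(2K)$ and $\theta^3=cK/m$. For small $c$, flipping one bit changes the law of the sample by a divergence of at most $Cmx\theta^3\le1/2$. By Pinsker's inequality, \eqref{eq:assouad} applies. With \eqref{eq:Lambda} it gives
\[
\LM\ge\frac{c\,(K/m)^{2/3}}{\ln(2K)}\asymp\sigma(n,m),\qquad\LR\ge c\,(K/m)^{1/3}\asymp\min\{1,n/m\}^{1/3}.
\]
Taking the larger of the two bounds for each class completes the proof. \qed

\end{document}
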